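# Near-optimal quantum simulation of stochastic differential equations with Lipschitz coefficients

Claude

*Autonomous unpublished manuscript*

## Abstract

Expectation values of solutions of stochastic differential equations (SDEs) are central to finance and the natural sciences. Quantum mean estimation reduces the number of sample paths quadratically, but the cost of generating each path can cancel this gain. Here we determine, up to logarithmic factors, the quantum query complexity of the problem for $d$-dimensional SDEs with Lipschitz coefficients and Lipschitz payoffs. No differentiability, ellipticity or commutativity is assumed. We first show that quantum summation computes the endpoint of a single path to accuracy $\epsilon$ with $\widetilde O(\sqrt d/\epsilon)$ queries, whereas the Euler–Maruyama scheme takes order $\epsilon^{-2}$ steps. Expectation values can then be estimated with $\widetilde O(\min\{\sqrt d/\epsilon,\epsilon^{-2}\})$ queries in total. We prove a matching lower bound whenever $d$ exceeds a constant times $\log^3(1/\epsilon)$. For every $\alpha>0$ we also construct a circuit whose size is $\epsilon^{-1-\alpha}$ times a fixed polynomial in the dimensions. This circuit uses no quantum random-access memory and no cryptographic assumption.

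## I. Introduction

Many quantities in finance, physics and biology have the form $E[f(X_T)]$, where $X$ solves an SDE. The standard setting assumes Lipschitz coefficients [1]. If $f$ is also Lipschitz, multilevel Monte Carlo reaches accuracy $\epsilon$ with $\widetilde O(\epsilon^{-2})$ coefficient evaluations [2].

A quantum computer estimates a mean from about $1/\epsilon$ samples [3,4]. For an SDE, however, each sample is a long sequential computation. A quadratic saving in samples therefore need not give a quadratic saving in total cost.

Kubo, Nakagawa, Endo and Nagayama [5] avoided path sampling by storing the distribution of a trinomial tree in the amplitudes of a variationally evolved state. They found that a quadratic speed-up of the readout is possible if a problem-dependent factor $\gamma$ is not too small. The ansatz error is not bounded, and the readout cost generally grows exponentially with the number of variables. An et al. [6] accelerated multilevel Monte Carlo. For Lipschitz payoffs their method costs $\widetilde O(1/\epsilon)$ if a scheme of strong order one is available. In several dimensions the usual such scheme needs Lévy areas, because Brownian increments alone cannot in general give order above $1/2$ [7]. Herman et al. [8] supplied these areas for models in which processes are correlated only in pairs. They also remarked that the iterative nature of path simulation seems to prevent its quantum acceleration.

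In this paper we accelerate the path simulation itself. The correction that raises the Euler scheme to order one is a sum of very many terms, but their norms add up to only a polylogarithmic quantity. Quantum summation evaluates such a sum to accuracy $\epsilon$ at cost about $1/\epsilon$. The difficulty is that each term depends on the earlier partial sums, and we resolve it by arranging the estimates on a tree. This gives an unconditional form of the speed-up sought in Ref. [5], for all Lipschitz SDEs and with the simulation cost included. We also prove that the resulting dependence on dimension and accuracy is optimal up to logarithms, once the dimension is at least polylogarithmic in $1/\epsilon$.

Section II fixes the setting and recalls the quantum subroutines. Section III computes one sample path. Section IV estimates expectation values, counting first queries and then gates. Section V states the lower bound and compares the results with earlier methods, and Sec. VI concludes. Appendices A, B and C contain the error analysis, the gate count and the proof of the lower bound.

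## II. Preliminaries

### A. Equations and access model

Let $W$ be an $m$-dimensional standard Brownian motion. Write $Z_t=(t,W_t)$, and collect the drift and diffusion coefficients in the $d\times(1+m)$ matrix $A=(\mu\,|\,\sigma)$. We consider

$$dX_t=\mu(X_t,t)\,dt+\sigma(X_t,t)\,dW_t=A(X_t,t)\,dZ_t,\qquad X_0=0,\quad 0\le t\le1. \tag{1}$$

The symbol $|\cdot|$ denotes the Euclidean norm of a vector, the Frobenius norm of a matrix, or the length of an interval. We put $\|\cdot\|_p=(E|\cdot|^p)^{1/p}$. Our only assumptions are

$$
\begin{aligned}
&|A(x,t)-A(y,s)|\le|x-y|+|t-s|^{1/2},\qquad |A(0,0)|\le1,\\
&|f(x)-f(y)|\le|x-y|,\qquad f(0)=0 .
\end{aligned}\tag{2}
$$

In particular, $|A(x,t)|\le\langle x\rangle:=2+|x|$. Other fixed constants in (2), or another fixed time horizon, change only the constants in the upper bounds.

A *query* to $f$ is the unitary $|x\rangle|z\rangle\mapsto|x\rangle|z\oplus f(x)\rangle$, and a query to $A$ is defined likewise. Arguments and values are fixed-point numbers whose precision the algorithm chooses. Our algorithms use $O(\log(dm/\epsilon))$ bits per entry, and the lower bound holds at every precision. The task is to estimate $E[f(X_1)]$ within $\epsilon$ with probability at least $2/3$.

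The letters $C$ and $c$ denote positive absolute constants that may change from line to line. The notation $\widetilde O$ hides powers of $\log d$ and of the logarithm of the inverse accuracy.

Itô's formula and Doob's inequality give, for adapted $G$, $p\ge2$ and $0\le s<t\le1$,

$$\Big\|\sup_{s\le u\le t}\Big|\int_s^uG\,dZ\Big|\Big\|_p^2\le Cp\int_s^t\|G_u\|_p^2\,du. \tag{3}$$

Together with Gronwall's lemma, this yields the standard bounds $\|\sup_t|X_t|\|_p\le C_p$ and $\|X_t-X_s\|_2\le C|t-s|^{1/2}$. It also shows that the Euler scheme with $M$ steps has root-mean-square error at most $CM^{-1/2}$ [1]. None of these constants depends on $d$ or $m$.

### B. Quantum mean estimation

We use two known subroutines, each with failure probability at most $\delta$.

**Scalar means [3,4].** Suppose a quantum circuit outputs a real random variable with standard deviation at most $s$. Its mean can be estimated within $\eta$ using $O((1+s/\eta)\log^2(2+s/\eta)\log(1/\delta))$ runs of the circuit and its inverse. Each run is accompanied by a reflection on the circuit's qubits and by arithmetic on its output.

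**Vector means [9].** Suppose $V$ is an $\mathbb R^d$-valued function on a known finite probability space, with $|V|\le s$. Its mean can be estimated within Euclidean distance $\eta$ using $(1+\sqrt d\,s/\eta)\,\mathrm{polylog}(d,s/\eta,1/\delta)$ quantum evaluations of $V$.

When one subroutine is used inside another, its measurements are deferred and its inputs serve as read-only controls. We need the following form of quantum multilevel Monte Carlo [6].

**Lemma 1.** Let $\Xi$ and $Y^{(0)}=0,Y^{(1)},\dots,Y^{(L)}$ be random vectors with $\|Y^{(n)}-\Xi\|_2\le a2^{-n}$ for $0\le n\le L$. Let $f$ be as in (2). Suppose one run of a sampler for $f(Y^{(n)})-f(Y^{(n-1)})$ costs at most $\Gamma2^n$. Then $E[f(\Xi)]$ can be estimated within $2a2^{-L}$, with failure probability at most $\delta$, at cost $\Gamma2^L\,\mathrm{poly}(L,\log(1/\delta))$.

*Proof.* The $n$th difference has standard deviation at most $3a2^{-n}$. Estimate its mean within $a2^{-L}/(2L)$, with failure probability $\delta/L$. This takes $2^{L-n}\mathrm{poly}(L,\log(1/\delta))$ runs. The exact means add up to $E[f(Y^{(L)})]$, which is within $a2^{-L}$ of the target. The remaining margin covers rounding of the result. ∎

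## III. Computing a sample path by quantum summation

In this section the Brownian path is given, and its values can be queried in superposition. Our aim is to approximate the solution driven by that path.

### A. A step of order one

Let $N=2^n$ with $n\ge1$, and put $h=1/N$ and $t_j=jh$. We call $[t_j,t_{j+1}]$ the $j$th cell. Let $\underline s$ be $s$ rounded down to a multiple of $h^2$. For $s$ in the $j$th cell, define

$$G_j(y,s)=A\big(y+A(y,t_j)(Z_s-Z_{t_j}),\,s\big),\qquad \Psi_j(y)=\int_{t_j}^{t_{j+1}}G_j(y,\underline s)\,dZ_s. \tag{4}$$

The map $y\mapsto y+\Psi_j(y)$ is one Picard iteration of the Euler step. It is a derivative-free relative of the Milstein scheme [1], and Appendix A shows that it has strong order one under (2). Each $\Psi_j$ is a sum of $N$ terms, so direct evaluation of all steps would cost $N^2$.

### B. Expansion over dyadic intervals

Let $J=[s_0,s_2]$ be a dyadic subinterval of the $j$th cell, with midpoint $s_1$. Splitting $J$ changes a left-point Riemann sum by

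$$v_J(y)=\big[G_j(y,s_1)-G_j(y,s_0)\big](Z_{s_2}-Z_{s_1}).$$

Refining the cell $n$ times therefore gives the exact identity

$$\Psi_j(y)=A(y,t_j)(Z_{t_{j+1}}-Z_{t_j})+\sum_{J}v_J(y). \tag{5}$$

The sum runs over the dyadic subintervals of the cell with lengths $h2^{-k}$, $0\le k<n$. Each term requires only a constant number of queries.

**Lemma 2.** Put $\lambda=2+\sqrt{12\ln N}$. If $y$ is independent of the increments of $W$ after $t_j$, then for each $J$, with probability at least $1-2N^{-6}$,

$$|v_J(y)|\le\lambda^2\langle y\rangle|J|. \tag{6}$$

*Proof.* Let $\tau=|J|/2$. For a fixed matrix $G$, Gaussian concentration gives $|G(Z_{s+\tau}-Z_s)|\le\lambda|G|\sqrt\tau$, except with probability $N^{-6}$. Apply this to $A(y,t_j)$ on the first half of $J$. By (2),

$$|G_j(y,s_1)-G_j(y,s_0)|\le(\lambda\langle y\rangle+1)\sqrt\tau\le2\lambda\langle y\rangle\sqrt\tau .$$

This matrix is independent of $Z_{s_2}-Z_{s_1}$, so a second application gives (6). ∎

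At each of the $n$ scales, the lengths $|J|$ over all cells add up to one. Thus the roughly $N^2$ correction terms have total norm at most $n\lambda^2$ times the size of the solution.

### C. Updating on a binary tree

Estimating (5) separately in each cell would accumulate $N$ errors. We instead use the binary-tree method for noisy partial sums, known from differential privacy [10].

For $1\le j\le N$, let $j'$ be $j$ with its lowest nonzero binary digit cleared, and put $I_j=[t_{j'},t_j]$. These intervals have two properties.

- Iterating $j\mapsto j'$ partitions $[0,t_j]$ into at most $n$ of them.
- Those of equal length do not overlap, so $\sum_j|I_j|\le n+1$.

Start from $Y_0=0$. For $j=1,\dots,N$, put $\rho_j=\max_{i<j}\langle Y_i\rangle$ and perform the following steps.

1. Define a random vector $V$ as follows. Choose $k$ uniformly from $\{0,\dots,n-1\}$. Choose $J$ uniformly among the dyadic subintervals of $I_j$ of length $h2^{-k}$, and let $i$ be the index of its cell. Set $V=n|I_j|\,v_J(Y_i)/|J|$. Replace $V$ by zero if its norm exceeds $2n\lambda^2\rho_j|I_j|$.
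2. Use vector mean estimation to find $\widehat R_j$ within $h\rho_j/n$ of the mean of $V$, with failure probability $N^{-5}$.
3. Set

$$Y_j=Y_{j'}+\sum_{i=j'}^{j-1}A(Y_i,t_i)(Z_{t_{i+1}}-Z_{t_i})+\widehat R_j. \tag{7}$$

The output $Y^{(n)}$ is the projection of $Y_N$ onto the ball of radius $N$ about the origin.

When (6) holds, the mean of $V$ is exactly the sum of all corrections in $I_j$. Each $Y_j$ then contains at most $n$ estimation errors. The Euler terms in (7) are computed once and stored. Up to logarithmic factors, the number of queries is

$$\sum_{j=1}^N\Big(1+\sqrt d\,\frac{2n^2\lambda^2|I_j|}{h}\Big)=\widetilde O(\sqrt d\,N).$$

**Theorem 1.** Under (2), this algorithm makes $\widetilde O(\sqrt d\,N)$ queries to $A$ and $W$, and

$$\|Y^{(n)}-X_1\|_2\le C/N .$$

The expectation is over the path and the measurement outcomes. The error bound is proved in Appendix A. By contrast, there is a two-dimensional linear SDE for which every approximation based on $N$ equally spaced Brownian values has error $\Omega(N^{-1/2})$ [7].

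## IV. Estimating expectation values

From now on no Brownian path is supplied. The algorithm generates its own randomness and queries only $A$ and $f$.

### A. Number of queries

**Theorem 2.** For all $d$ and $m$, under (2), $E[f(X_1)]$ can be estimated within $\epsilon$ using

$$\widetilde O\big(\min\{\sqrt d/\epsilon,\ \epsilon^{-2}\}\big)$$

queries.

*Proof.* Prepare the superposition of rounded and clipped Brownian paths on the finest grid needed, with amplitudes equal to the square roots of their probabilities. This uses no queries. Run the algorithm of Theorem 1 at levels $n-1$ and $n$ on the same path register. Lemma 1 applies with $\Xi=X_1$, $a=C$ and $\Gamma=\widetilde O(\sqrt d)$. Taking $2^L=\Theta(1/\epsilon)$ gives the first bound. The second is attained by classical multilevel Monte Carlo with the Euler scheme [2]. ∎

### B. Number of gates

The preceding sampler stores $N^2$ path values and addresses $N$ positions in superposition. A second algorithm removes both costs.

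**Theorem 3.** There is an absolute constant $c_0$ with the following property. For every $\alpha>0$, under (2), $E[f(X_1)]$ can be estimated within $\epsilon$ by an explicit circuit containing at most

$$C_\alpha\,(dm)^{c_0}\,\epsilon^{-1-\alpha}$$

queries and one- and two-qubit gates.

We describe the construction here and prove the theorem in Appendix B. Consider the Euler scheme with $M=N_0B^K$ steps, where $K$ is a constant and $B$ is a small power of $1/\epsilon$. A *block* of height $k\le K$ is an aligned run of $B^k$ steps. For $k\ge1$ it consists of $B$ child blocks. There are $N_0$ top blocks, of height $K$.

For a block $I$, let $t_I$ be its starting time, $Z(I)$ the increment of $Z$, and $\Phi_I$ the Euler map across $I$. Define the displacement and the residual by

$$\Delta_I(x)=\Phi_I(x)-x,\qquad R_I(x)=\Delta_I(x)-A(x,t_I)Z(I).$$

With overwhelming probability, all blocks and all register values $x,y$ simultaneously satisfy

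$$|R_I(x)|\le\Lambda|I|,\qquad|\Delta_I(x)-\Delta_I(y)|\le\kappa|x-y|+\zeta. \tag{8}$$

Here $\Lambda$ is polynomial in $B$, $d$ and $m$, and $\zeta$ is a negligible rounding term. A large $N_0$ makes $\kappa$ small. Consequently, the starting points of the children are needed much less accurately than the final sum.

The procedure $\mathrm{Est}(I,x,\nu,n)$ estimates coordinate $\nu$ of $R_I(x)$ within $\eta=2^{-n}\Lambda|I|$. It returns zero if $n\le0$ or if $I$ is a single step. Otherwise let $I_0,\dots,I_{B-1}$ be the children of $I$, and put

$$y_0=x,\qquad g=\lceil\log_2(Bd)\rceil,\qquad T_i=\sum_{j<i}R_{I_j}(y_j).$$

1. For $i=1,\dots,B-1$, estimate every coordinate of $T_i$ within $2^g\eta$. Call the result $\widehat T_i$ and set $y_i=x+\sum_{j<i}A(y_j,t_{I_j})Z(I_j)+\widehat T_i$.
2. Estimate coordinate $\nu$ of $T_B$ within $\eta/2$. Add coordinate $\nu$ of $\sum_{j<B}A(y_j,t_{I_j})Z(I_j)-A(x,t_I)Z(I)$. Clip the result to $[-\Lambda|I|,\Lambda|I|]$ and return it.

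Each sum is estimated by Lemma 1, with calls to $\mathrm{Est}$ on a random child as the levels. Only $B$ positions are addressed at each height. Brownian values are recomputed from a short seed using Nisan's generator [11], whose guarantee is unconditional.

### C. Pricing of a basket option

Consider $d$ assets with $dS_i=rS_i\,dt+\sigma_i(S,t)\,dW_i$, where the $W_i$ have an arbitrary correlation matrix. Assume that the initial prices and the values $\sigma_i(S(0),0)$ are $O(1)$. Assume also that the vector $(\sigma_i)_i$ is Lipschitz in $S$ and that each $\sigma_i$ is $1/2$-Hölder in time, all with constants $O(1)$.

A Cholesky factor of a correlation matrix has rows of unit length, so the correlations do not change any Frobenius norm in (2). Hence $X=(S-S(0))/\sqrt d$ satisfies our assumptions with constants independent of $d$. The payoff of a call on the average $d^{-1}\sum_iS_i$ is 1-Lipschitz in $X$. After subtracting its value at $X=0$, Theorem 2 prices this option with $\widetilde O(\sqrt d/\epsilon)$ queries, and Theorem 3 bounds the number of gates.

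## V. Optimality and comparison with earlier methods

Although the output is a single number, the factor $\sqrt d$ cannot be removed.

**Theorem 4.** There is $\epsilon_0>0$ such that the following holds for $\epsilon\le\epsilon_0$, $d\ge300\log_2^3(1/\epsilon)$ and $m\ge\log_2(1/\epsilon)+4$. Every quantum algorithm that estimates $E[f(X_1)]$ within $\epsilon$ for all inputs satisfying (2) makes

$$\Omega\big(\min\{\sqrt d/\epsilon,\ \epsilon^{-2}\}\big)$$

queries. This holds even for zero drift and bounded diffusion coefficients that are Lipschitz in both space and time.

The proof is in Appendix C. That appendix also shows that classical algorithms need $\Omega(\epsilon^{-2}/\log^3(1/\epsilon))$ queries once $d,m\ge\lceil2\log_2(1/\epsilon)\rceil$. Up to logarithms, the quantum query advantage is therefore quadratic for such polylogarithmic dimensions. It decreases as $d$ grows and disappears at $d=\epsilon^{-2}$.

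The table compares the dependence on accuracy, omitting logarithms and polynomial factors in the dimensions. The Euler and antithetic rows follow by inserting the known convergence rates into the general theorem of Ref. [6].

| Method | Conditions beyond (2) | Cost |
|---|---|---|
| Classical multilevel Monte Carlo [2] | None | $\epsilon^{-2}$ |
| Quantum multilevel, Euler [6] | None | $\epsilon^{-2}$ |
| Quantum multilevel, Euler [6] | Weak order one | $\epsilon^{-3/2}$ |
| Quantum multilevel, antithetic [6,12] | Smooth coefficients and payoff | $\epsilon^{-1}$ |
| Quantum Milstein sampler [8] | Smooth coefficients, correlations only in pairs | $\epsilon^{-1}$ |
| Theorem 2 (queries) | None | $\epsilon^{-1}$ |
| Theorem 3 (gates) | None | $\epsilon^{-1-\alpha}$ |

Compared with Ref. [5], our bounds involve no ansatz error, no factor $1/\gamma$ and no exponential dependence on the number of variables. They cover both of its test cases, geometric Brownian motion and the Ornstein–Uhlenbeck process. Our circuits are deep, however, and are intended for fault-tolerant machines. Square-root diffusions, which Refs. [5,8] allow, fall outside (2). Algorithms for very high-dimensional linear or quadratic SDEs [13] use different access models and address a different regime.

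Several ingredients have precedents. Kacewicz [14] applied quantum summation recursively to the residuals of ordinary differential equations. Kaneko et al. [15] used an inner amplitude estimation over pseudorandom numbers to add separable terms within one Monte Carlo sample. In our problem the terms depend on the preceding partial sums. Multilevel estimation inside quantum mean estimation was developed for nested expectations [16]. Regenerating random inputs with Nisan's generator follows its use in streaming algorithms [17]. Finally, the rate in Theorem 4 is known for estimating a mean *vector* [9], but that lower bound does not apply to a scalar output.

## VI. Conclusion

We have shown that the time stepping of a general Lipschitz SDE admits a quadratic quantum acceleration. The method expands the correction to the Euler step over dyadic intervals and evaluates it by quantum summation.

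A path endpoint and an expectation value each cost $\widetilde O(\sqrt d/\epsilon)$ queries. For expectation values, the bound $\min\{\sqrt d/\epsilon,\epsilon^{-2}\}$ is optimal up to logarithms in the range of Theorem 4. In the ordinary circuit model, the exponent of $1/\epsilon$ can be brought arbitrarily close to one.

These results are asymptotic, and we have not optimized the polynomial in Theorem 3. The exact complexity in small fixed dimension and the extension to discontinuous payoffs remain open.

## Appendix A: Error of the path algorithm

This appendix completes the proof of Theorem 1.

Represent each measurement outcome as a function of the data accessed and an independent uniform random variable. Include these uniform variables in the filtration at time zero. The $j$th update accesses $W$ only up to time $t_j$. Hence $Y_j$ is adapted, and $W$ remains a Brownian motion. Overflowing register values are clipped, so all moments below are finite.

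Let $\mathcal E_j$ be the event that the following conditions hold:

1. Inequality (6) holds with $y=Y_i$ for every $J$ in every cell $i<j$.
2. The first $j$ mean estimations meet their tolerances.
3. $|Y_i|\le N^2$ for $i<j$, and $|W_s|\le N^2\sqrt m$ for $s\le t_j$.

These events decrease with $j$, and $\mathcal E_j$ is determined by time $t_j$. On $\mathcal E_j$, all numbers in the first $j$ updates are polynomially bounded in $N$ and $m$. Thus $O(\log(Ndm))$ bits keep the rounding error of each update below $h/n$, and no value of $V$ is discarded. Iterating (7) and using (5) gives, on $\mathcal E_j$,

$$Y_j=\sum_{i<j}\Psi_i(Y_i)+e_j,\qquad|e_j|\le2h\rho_j. \tag{A1}$$

Define

$$D_j=E\Big[\max_{i\le j}1_{\mathcal E_i}|X_{t_i}-Y_i|^2\Big].$$

For $s$ in cell $i$, put $H_s=1_{\mathcal E_i}[A(X_s,s)-G_i(Y_i,\underline s)]$. This process is adapted, and on $\mathcal E_j$,

$$X_{t_j}-Y_j=\int_0^{t_j}H\,dZ-e_j. \tag{A2}$$

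The two time arguments in $H_s$ differ by at most $h^2$. The two space arguments differ by

$$(X_s-X_{\underline s})+(X_{t_i}-Y_i)+\int_{t_i}^{\underline s}\big[A(X_u,u)-A(Y_i,t_i)\big]dZ_u .$$

After multiplication by $1_{\mathcal E_i}$, these three terms have mean squares at most $Ch^2$, $D_i$ and $Ch(h+D_i)$, by (2) and (3). Hence $\|H_s\|_2^2\le C(h^2+D_i)$. We also have

$$E\Big[\max_{1\le i\le j}1_{\mathcal E_i}\rho_i^2\Big]\le C\Big(1+E\sup_t|X_t|^2+D_{j-1}\Big)\le C(1+D_{j-1}).$$

Applying (3) to (A2) now gives

$$D_j\le Ch^2+Ch\sum_{i<j}D_i .$$

The discrete Gronwall lemma yields $D_N\le Ch^2$.

It remains to bound the probability that $\mathcal E_N$ fails. Conditions 1 and 2 fail with total probability at most $2N^2N^{-6}+N\cdot N^{-5}=3N^{-4}$. Doob's inequality bounds the failure probability of the condition on $W$ by $N^{-4}$. If the first failure is caused by $|Y_i|>N^2$, then $\mathcal E_i$ holds. This case has probability at most

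$$N^{-4}E\Big[\max_i1_{\mathcal E_i}|Y_i|^2\Big]\le CN^{-4}.$$

Let $\Pi$ be the projection onto the ball of radius $N$. It is 1-Lipschitz and satisfies $|x-\Pi x|\le|x|^2/N$. Therefore

$$E|X_1-\Pi Y_N|^2\le2N^{-2}E|X_1|^4+2D_N+8N^2\Pr(\mathcal E_N^c)\le CN^{-2}.\qquad∎$$

## Appendix B: Gate complexity

This appendix proves Theorem 3.

### 1. Parameters and rounding

Assume $\epsilon<1/2$. Fix an integer $K\ge2$, and let $B$ be the least power of two with $B^K\ge\epsilon^{-2}$. Put $\ell=\log(2dm/\epsilon)$. The letter $P$ denotes any quantity bounded by $C_K(Bdm)^{C}$, where the exponent does not depend on $K$. In particular, $\ell^{O(K)}\le P$. When counting circuit size, we charge each query the number of wires on which it acts.

Replace $A(x,t)$ by its value at the projection of $x$ onto the ball of radius $B$. This preserves (2) and gives $|A|\le2B$. The old and new solutions agree until they leave the ball. By the Cauchy–Schwarz and Markov inequalities, the expectation changes by at most

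$$C\Pr\big(\sup_t|X_t|>B\big)^{1/2}\le C_KB^{-K/2}\le C_K\epsilon .$$

We use $b$ binary places for the coefficient queries and for the path. The path is measured from the start of the current top block, and each coordinate is clipped to $[-2^b,2^b]$. From now on $A$, $Z$, $\Phi$, $\Delta$ and $R$ refer to these rounded data. Products and sums are computed exactly, and estimates are rounded to $2b$ places. Every position that occurs fits in $O(b)$ bits per coordinate, so there are $2^{O(db)}$ register values.

Set

$$p=Cdb,\qquad\kappa=\frac1{16B^2d^2},\qquad N_0=\frac{Cp}{\kappa^2},\qquad\Lambda=CpB,\qquad 2^L=\frac{C\sqrt d\,\Lambda}{\epsilon},\qquad\zeta=2^{-b/2}.$$

The constants are taken sufficiently large, and $N_0$, $\Lambda$ and $2^L$ are rounded up to powers of two.

Rounding and clipping perturb one Euler step by at most $P2^{-b}$ in $L^p$. For clipping, this follows from $|z|1_{|z|>2^b}\le2^{-b}z^2$ and the Gaussian moment bounds. We require

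$$PM2^{-b}\le\zeta/C,\qquad\zeta\le\frac{2^{-L-3K}}{8BM}. \tag{B1}$$

Both conditions ask that $2^{b/2}$ exceed a polynomial in $b$, $d$, $m$ and $1/\epsilon$. They hold for some $b=O_K(\ell)$. Then $p$, $N_0$ and $\Lambda$ are at most $P$, and $L=O_K(\ell)$.

### 2. Estimates for Brownian input

Fix a block $I$ and register values $x,y$. Note that $p|I|\le1$.

By (3), an Euler trajectory started at $x$ moves by at most $CB\sqrt{p|I|}$ in $L^p$ during $I$. Inserting this bound and (2) into (3) gives $\|R_I(x)\|_p\le CpB|I|$.

By (3) and Gronwall's lemma, the trajectories started at $x$ and $y$ stay within $C|x-y|$ of each other in $L^p$, up to rounding. A further use of (3) bounds the difference of their displacements by $C\sqrt{p|I|}\,|x-y|$. Including rounding, our parameters give

$$\|R_I(x)\|_p\le\tfrac12\Lambda|I|,\qquad\|\Delta_I(x)-\Delta_I(y)\|_p\le\tfrac12(\kappa|x-y|+\zeta).$$

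By Markov's inequality, each inequality in (8) fails with probability at most $2^{-p}$.

For a boundary $t$ of a top block, the same Gronwall argument in $L^2$ gives

$$\|\Phi_{[t,1]}(x)-\Phi_{[t,1]}(y)\|_2\le C(|x-y|+\zeta). \tag{B2}$$

Finally, $\Xi=\Phi_{[0,1]}(0)$ satisfies $\|\Xi\|_2\le C$ and $|E[f(\Xi)]-E[f(X_1)]|\le C_K\epsilon$.

### 3. Generating the path from a short seed

Within a top block, Lévy's midpoint construction uses $B^K$ independent Gaussian vectors. Each grid value is a linear combination of $O(\ell)$ of them.

Generate each scalar Gaussian from $q$ random bits by inverting its distribution function. This uses $\mathrm{poly}(q)$ gates and reproduces an exact Gaussian within $2^{-\Omega(q)}$, except with probability $2^{-\Omega(q)}$. A centered Gaussian of variance at least $1/M$ lies within $u$ of a rounding threshold with probability $O(u(2^b+\sqrt M))$. Hence, for some $q\le P$, the whole rounded path agrees with a rounded Brownian path except with probability $2^{-p}$.

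We use Nisan's theorem [11] in the following form. For $S\ge\log_2T$, there is a generator of $T$ words of $S$ bits with seed length $O(S\log T)$. Any specified word can be computed from the seed with $\mathrm{poly}(S)$ gates. Consider any program that reads the words once, in order, and retains at most $S$ bits between words. Its final state has a distribution within $2^{-S}$ in total variation of the distribution for uniform input.

Order the Gaussian vectors depth first, with one word per vector. A program can then produce the path in time order using a stack of $O(\ell)$ vectors. It can also run two Euler trajectories across any specified block and test (8). It needs at most $P$ bits of memory. The theorem allows arbitrary transition functions, so the values of $A$ may be built into this program.

Choose $S\le P$ larger than this memory and larger than $p$, and use an independent seed for each top block. Each inequality in (8) now fails with probability at most $3\cdot2^{-p}$. There are $2^{O(db)}$ choices of $(I,x,y)$. Thus (8) holds for all of them simultaneously with probability at least $1-2^{-p/2}$.

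Across top blocks, a pair of trajectories is a Markov chain. Each of its transition kernels has changed by at most $2\cdot2^{-p}$ in total variation. Its values are bounded by $2^{O(b)}$, so first and second moments change by at most $N_02^{O(b)-p}\le\zeta^2$. Therefore (B2) and the two bounds on $\Xi$ remain valid.

The seeds are prepared by Hadamard gates, and any $Z(I)$ is computed from them with $P$ gates.

### 4. Correctness and size of the recursion

Fix seeds for which (8) holds. Since (8) covers all register values, the analysis in this subsection needs no further property of the generator.

We call $\mathrm{Est}$ on top blocks with $n\le L$. The accuracy index will increase by at most three per height. Put $\delta=4^{-L-3K-1}$. We prove by induction on the height $k$ that, for $1\le n\le L+3(K-k)$, the procedure meets its tolerance with probability at least $1-\delta$ and has size at most $a_k2^n$. At height zero the residual vanishes.

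*Estimating a sum.* Suppose coordinate $\nu$ of $T_i$ is required within $2^{-n'}\Lambda|I|$. If $n'\le0$, zero is a valid answer by (8). Otherwise choose $j$ uniformly from $\{0,\dots,B-1\}$ and put

$$\xi=1_{j<i}\,\frac{[R_{I_j}(y_j)]_\nu}{\Lambda|I_j|}.$$

Then $|\xi|\le1$, and $\Lambda|I|\,E[\xi]$ is the desired coordinate. Define $\xi_l$ by using $\mathrm{Est}(I_j,y_j,\nu,l)$ in the numerator. We have $\xi_0=0$, and the induction hypothesis gives

$$\|\xi_l-\xi\|_2^2\le4^{-l}+4\delta\le(2\cdot2^{-l})^2 .$$

Apply Lemma 1 with $a=2$, the identity as payoff, $n'+2$ levels and failure probability $\delta/(Bd)$. Selecting $y_j$ takes $B$ controlled copies, which cost $P$ gates. The sum is therefore estimated by a circuit of size

$$C_K\ell^{C}(a_{k-1}+P)\,2^{n'}. \tag{B3}$$

*Error.* The procedure estimates at most $Bd$ scalar sums, so all succeed with probability at least $1-\delta$. Let $x_i$ be the Euler position at the start of $I_i$, with $x_0=x$. Put $e=\max_{i<B}|y_i-x_i|$. We have

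$$x_i=x+\sum_{j<i}\Delta_{I_j}(x_j),\qquad y_i=x+\sum_{j<i}\Delta_{I_j}(y_j)+(\widehat T_i-T_i).$$

Since $\sqrt d\,2^g\le2Bd^2$, inequality (8) implies $e\le2Bd^2\eta+B(\kappa e+\zeta)$. As $B\kappa\le1/2$, this gives $e\le4Bd^2\eta+2B\zeta$. The output error is at most

$$\frac\eta2+B(\kappa e+\zeta)\le\frac\eta2+\frac\eta4+2B\zeta\le\eta,$$

where the last step uses (B1). Clipping cannot increase this error.

*Size.* Step 1 uses (B3) fewer than $Bd\le2^g$ times, with $n'=n-g$. Step 2 uses it once, with $n'=n+1$. The remaining arithmetic costs $P$. Hence $a_k\le C_K\ell^C(a_{k-1}+P)$, and so $a_K\le\ell^{O(K)}P$, which is again of the form $P$.

### 5. Joining the top blocks

Let $I_0,\dots,I_{N_0-1}$ now denote the top blocks. Starting from $y_0=0$, set

$$y_{j+1}=y_j+A(y_j,t_{I_j})Z(I_j)+\big(\mathrm{Est}(I_j,y_j,\nu,n)\big)_{\nu=1}^d,$$

and put $Y^{(n)}=y_{N_0}$. This costs $P2^n$ gates.

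For seeds satisfying (8), each coordinate of the local error has mean square at most $(4^{-n}+4\delta)(\Lambda/N_0)^2$. The other seeds contribute at most $2^{O(b)-p/2}\le\zeta^2$. Thus

$$\|y_{j+1}-\Phi_{I_j}(y_j)\|_2\le C\sqrt d\,\Lambda2^{-n}/N_0 .$$

Let $F_j$ be the Euler map from the end of $I_j$ to time one. Then

$$Y^{(n)}-\Xi=\sum_{j<N_0}\big[F_j(y_{j+1})-F_j(\Phi_{I_j}(y_j))\big].$$

The map $F_j$ uses only later seeds, so it is independent of both of its arguments. Equations (B2) and (B1) give $\|Y^{(n)}-\Xi\|_2\le C\sqrt d\,\Lambda2^{-n}$.

Apply Lemma 1, running adjacent levels on the same seeds. It estimates $E[f(X_1)]$ within $C_K\epsilon$ using a circuit of size

$$P2^L\le C_K(Bdm)^{c_0}/\epsilon$$

for an absolute constant $c_0$. Since $B\le2\epsilon^{-2/K}$, it remains to choose $K\ge2c_0/\alpha$ and rescale $\epsilon$ by a constant. ∎

## Appendix C: Lower bound

This appendix proves Theorem 4, and its notation is independent of Appendices A and B. The SDE chooses one of $2^r$ secret strings and records it in its state. The payoff reveals a further hidden bit, but only at points that are correlated with the chosen string.

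### 1. Construction

Let $r\ge1$ and $n\ge64r^3$ be integers, and put $h=n^{-1/2}$. The state is

$$(w,\beta,y,z)\in\mathbb R^r\times\mathbb R^3\times\mathbb R^n\times\mathbb R^n .$$

Let $i(w)$ be the sign pattern of $w$, and put $\gamma(w)=\min_j|w_j|$. Each sign pattern $i$ has a secret string $s^i\in\{\pm1\}^n$ and a secret bit $u_i\in\{0,1\}$.

Divide $\mathbb R^3$ into cubes of side $h$, and let $\psi(\beta)$ be the distance from $\beta$ to their boundaries. Each cube has a publicly known label in $\{1,\dots,n\}$, chosen below. Write $k(\beta)$ for the label at $\beta$, and $\mathbf e_k$ for the $k$th unit vector. With $g=\frac14\min\{\psi(\beta),\gamma(w),(t-\frac12)_+\}$, consider

$$
\begin{aligned}
dw&=r^{-1/2}(\tfrac12-t)_+\,dW^{(1)},& d\beta&=\tfrac12\,dW^{(2)},\\
dy&=g\,\mathbf e_{k(\beta)}\,dW^{(3)},& dz&=g\,s^{i(w)}_{k(\beta)}\,\mathbf e_{k(\beta)}\,dW^{(3)} .
\end{aligned}\tag{C1}
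$$

The three Brownian motions are independent and have dimensions $r$, $3$ and $1$.

We check (2). At the origin and time zero, $|A|^2=\frac14+\frac34=1$. The function $g$ is $\frac14$-Lipschitz in space and vanishes on every boundary where $k(\beta)$ or $i(w)$ changes. Hence $A$ is $\frac{\sqrt2}{4}$-Lipschitz in space. It is 1-Lipschitz in time on each half of $[0,1]$, and therefore on the whole interval.

Let $\varphi(a,b)=\mathrm{sgn}(ab)\min\{|a|,|b|,1/n\}$, which is 1-Lipschitz. For an absolute constant $\theta\in(0,\frac12]$ fixed below, define

$$F_s(y,z)=h\Big(\sum_{k=1}^ns_k\varphi(y_k,z_k)-\theta\Big)_+,\qquad f=\min\big\{u_{i(w)}F_{s^{i(w)}}(y,z),\ \gamma(w)\big\}.$$

We have $0\le F_s\le h$, and $F_s$ is 1-Lipschitz by the Cauchy–Schwarz inequality. The payoff vanishes where the sign pattern changes, so it satisfies (2).

### 2. Size of the expectation

The variable $w$ is frozen after time $1/2$, and $y$ and $z$ move only after that time. Therefore $z_k=s_k^{i(w)}y_k$ along the solution. The final sign pattern is uniform and independent of $(\gamma(w),\beta,y)$. It follows that

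$$E[f(X_1)]=\omega\,2^{-r}\sum_iu_i,\qquad\omega=E\min\Big\{h\Big(\sum_k\min\{|y_k|,1/n\}-\theta\Big)_+,\ \gamma(w)\Big\}. \tag{C2}$$

The number $\omega$ does not depend on the secrets.

**Lemma 3.** The labels and $\theta$ can be chosen so that $\omega\ge\theta h/2$.

*Proof.* For a cube $Q$, let $V_Q=\int_{3/4}^1\psi(\beta_t)^21_{\beta_t\in Q}\,dt$. Clearly $\sum_QV_Q\le h^2$. The set $\{\psi\ge h/4\}$ fills one eighth of every cube. The density of $\beta_t$ is bounded below on $[-2,2]^3$ for $t\in[3/4,1]$. Hence $\sum_QE[V_Q]\ge ch^2$.

The Green function of three-dimensional Brownian motion is proportional to $1/|x-x'|$. The expected total time spent in $Q$ is therefore at most $Ch^2$, from any starting point. The Markov property gives $E[V_Q^2]\le Ch^4E[V_Q]$.

Let $U_k$ be the sum of $V_Q$ over the cubes labeled $k$. For independent uniform labels, the average of $\sum_kE[U_k^2]$ is at most

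$$\sum_QE[V_Q^2]+\frac1nE\Big[\Big(\sum_QV_Q\Big)^2\Big]\le Ch^6 .$$

Fix a labeling that satisfies this bound. For uniform $k$, the variable $U=n^2U_k$ then has $E[U]\ge c$ and $E[U^2]\le C$. By the Paley–Zygmund inequality, $U$ exceeds a positive absolute constant with probability bounded below.

Let $\mathcal H$ be the event that the final $w$ satisfies $\gamma(w)\ge h$. Each $w_j$ has variance $1/(24r)$, so for all $a>0$,

$$\Pr(\gamma(w)<a)\le4ar^{3/2}. \tag{C3}$$

Thus $\Pr(\mathcal H)\ge1/2$. On $\mathcal H$ we have $g=\psi/4$ for $t\ge3/4$. Given the paths of $w$ and $\beta$, the variable $y_k$ is then a centered Gaussian with variance at least $U_k/16$. Since $\mathcal H$ is independent of $\beta$,

$$E\Big[\sum_k\min\{|y_k|,1/n\}\,\Big|\,\mathcal H\Big]\ge E\min\{\sqrt U\,|G|/4,\,1\}\ge c,$$

where $G$ is an independent standard Gaussian. Take $\theta$ to be half of this last constant. On $\mathcal H$, the outer minimum in (C2) equals its first argument. Jensen's inequality gives $\omega\ge\Pr(\mathcal H)\,h\theta\ge\theta h/2$. ∎

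### 3. Queries needed for one hidden bit

Consider an input consisting of a string $s\in\{\pm1\}^n$ and a table of the values $uF_s(v)$. The index $v$ runs over all register values of $(y,z)$ and over $\{\pm1\}^{2n}$. The latter points ensure that the table determines $u$. Recovering $u$ is then a partial Boolean-valued function over a finite alphabet.

**Lemma 4.** Recovering $u$ with bounded error takes $\Omega(n)$ quantum queries.

*Proof.* We combine the degree count of Ref. [18] with the hybrid argument of Ref. [19]. Choose $s$ uniformly. Since $|\varphi|\le1/n$, Hoeffding's inequality gives, for every fixed $v$,

$$\Pr_s(F_s(v)>0)\le e^{-\theta^2n/2}.$$

Run a $q$-query algorithm with $u=0$, so that the table is zero. Its state before any query is a polynomial of degree at most $q$ in $s$:

$$|\phi(s)\rangle=\sum_{|S|\le q}\Big(\prod_{k\in S}s_k\Big)|\phi_S\rangle,\qquad\sum_S\|\phi_S\|^2=1 .$$

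The normalization is Parseval's identity. Let $D=\sum_{j\le q}\binom nj$, and let $\Pi_v$ project onto the states that query table entry $v$. The Cauchy–Schwarz inequality gives $\|\Pi_v\phi(s)\|^2\le D\sum_S\|\Pi_v\phi_S\|^2$. Therefore

$$E_s\sum_{v:F_s(v)>0}\|\Pi_v\phi(s)\|^2\le De^{-\theta^2n/2}.$$

Changing $u$ to one alters only these entries. By the hybrid argument, the final states for $u=0$ and $u=1$ have average distance at most $2q\sqrt D\,e^{-\theta^2n/4}$.

If $q\le cn$ for a sufficiently small $c$, then $D\le(en/q)^q\le e^{\theta^2n/4}$. The average distance then tends to zero as $n$ grows, uniformly in the size of the table. This contradicts bounded error. ∎

### 4. Combining the hidden bits

For $\epsilon$ and $d$ as in Theorem 4, put

$$n=\Big\lfloor\min\Big\{\frac d4,\frac{\theta^2}{100\epsilon^2}\Big\}\Big\rfloor,\qquad r=\Big\lfloor\log_2\frac{\theta h}{5\epsilon}\Big\rfloor .$$

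Then $1\le r\le\log_2(1/\epsilon)$. For small $\epsilon_0$ we also have $n\ge64r^3$ and $r+3+2n\le d$. Unused state and noise coordinates are given zero coefficients.

By (C2) and Lemma 3, the possible expectation values are at least $5\epsilon/2$ apart. An estimate within $\epsilon$ therefore determines $\sum_iu_i$, and in particular its parity.

A value of $A$ depends on one bit of one secret string. A value of $f$ depends on one entry of one table. Either query can thus be simulated by two queries to the concatenation of $2^r$ inputs of the kind in Lemma 4.

We use the composition theorem of Ref. [20]. Suppose an outer function is applied to the outputs of a partial Boolean-valued function on separate inputs over a finite alphabet. Then the bounded-error quantum query complexity of the composition is at least a constant times the product of the two complexities. Parity on $2^r$ bits requires $\Omega(2^r)$ queries [21]. The total number of queries is therefore

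$$\Omega(2^rn)=\Omega(\sqrt n/\epsilon)=\Omega\big(\min\{\sqrt d/\epsilon,\ \epsilon^{-2}\}\big).\qquad∎$$

For the classical bound quoted in Sec. V, keep only $w$, take $r=\lceil2\log_2(1/\epsilon)\rceil$, and use the payoff $u_{i(w)}\gamma(w)$. By (C3), $E[\gamma(w)]\ge r^{-3/2}/16$. An estimate within $\epsilon$ then gives the mean of $2^r\ge\epsilon^{-2}$ unknown bits within $16\epsilon r^{3/2}$. The standard sampling lower bound for this task is $\Omega(\epsilon^{-2}r^{-3})$ classical queries.
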